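\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lmm}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\NN}{\mathbb N}
\newcommand{\sth}{\mathrel{:}}

\begin{document}

\title{Rough Approximate Subgroups via Wide Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rodr\'\i guez Fanlo and Wagner that the fourth power of a rough definably amenable rough approximate subgroup contains, up to an infinitesimal thickening, a type-definable normal subgroup of bounded index. The language is not expanded.
\end{abstract}

\maketitle

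\section*{Introduction}
Hrushovski's Lie Model Theorem \cite[Theorem 4.2]{H12}, on which Breuillard, Green and Tao built their description of finite approximate subgroups \cite{BGT12}, rests on finding a type-definable subgroup of bounded index inside the fourth power of an approximate subgroup. Hrushovski obtains it from an automorphism-invariant ideal. The null ideal of a measure need not be invariant unless the language is enlarged.

Massicot and Wagner \cite{MW15} showed how to remain in the given language. They run an argument of Sanders \cite{S10} on a recursive hierarchy of definable conditions which imitate lower bounds on the measure. Hrushovski, Krupi\'nski and Pillay \cite{HKP22} recast this with a more abstract notion of largeness. Rodr\'\i guez Fanlo and Wagner \cite{RW22} extended the hierarchy to rough measures, which are additive only on sets lying some distance apart, and which arise from packing numbers in metric groups \cite{HR22}.

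The purpose of this note is to prove their theorem without any hierarchy. Sanders' argument does not need a notion of largeness which is definable or quantitative: an invariant one is enough. So we call a set \emph{wide} if some conjugate of it has positive measure. Together with the standard subgroup generated by quotients of elements of the same type, this gives the following (see Definitions \ref{d:measure} and \ref{d:amenable} for the terminology).

\begin{theorem}[{\cite[Theorem 1]{RW22}}]\label{t:main}
Let $(\mu_i)_{i\in\NN}$ witness that $A$ is $T$-rough definably amenable. Suppose that, for each $m\in\NN$, we have $\mu_i(A^m)<\infty$ for all sufficiently large $i$. Then $\langle AT_\omega\rangle$ has a type-definable normal subgroup $N$ of bounded index with $T_\omega\subseteq N\subseteq A^4T_\omega$.
\end{theorem}

We find $N$ explicitly: it is $P^2P^{-2}T_\omega$ for a suitable complete type $P\subseteq A$ over an arbitrary countable model. The counting argument of Lemma \ref{l:types} takes the place of the rough inclusion--exclusion inequality, the three lemmas on thick sets and the hierarchy in \cite[Lemmas 4 and 7--9, Proposition 13]{RW22}. One infimum replaces the recursive descent in that proposition. The final iteration and the passage to a normal core are no longer needed.

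The use of wide sets is, as far as we know, new; the other ingredients are borrowed. Minimising the measure of a product set is the idea of \cite{S10}, and the truncated and thickened telescoping in Lemma \ref{l:sanders} is taken from \cite{RW22}. Lemma \ref{l:types} is modelled on Ruzsa's covering lemma. A fourfold product of a type already describes the subgroup in \cite[Theorem 3.5]{H12}, and Krupi\'nski and Pillay \cite{KP19} applied the Massicot--Wagner argument to a type to show that $G^{00}_M=G^{000}_M$ for definably amenable groups. None of these results is assumed below.\medskip

\textbf{Notations:} Let $G$ be a group definable in an $\aleph_1$-saturated structure $\mathfrak M$. For $X,Y\subseteq G$, we write $XY$ for the product set, $X^n$ for the $n$-fold product, $X^0=\{1\}$ and $X^{-n}=(X^{-1})^n$. Symmetric sets contain $1$ and are closed under inverses. Fix a definable symmetric set $A\subseteq G$ and a sequence $T=(T_i\sth i\in\NN)$ of definable symmetric sets with $T_{i+1}^2\subseteq T_i$ and $a^{-1}T_{i+1}a\subseteq T_i$ for all $a\in A$. Thus $T_\omega\coloneqq\bigcap_iT_i$ is a normal subgroup of $\langle AT_\omega\rangle=\langle A\rangle T_\omega$. An index is \emph{bounded} if one cardinal bounds it in all elementary extensions.

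The structure $(G;\cdot,A,(T_i)_{i\in\NN})$ is again $\aleph_1$-saturated, and its definable sets are definable in $\mathfrak M$. It therefore suffices to prove the theorem there, and we work in this structure from now on. In particular, the language is countable, and $A$ and the $T_i$ are definable without parameters. We write $a\equiv_Cb$ if $a$ and $b$ have the same type over $C$, omitting $C$ when it is empty, and put
\[Q_m(C)\coloneqq\{a^{-1}b\sth a,b\in A^m,\ a\equiv_Cb\}.\]

\section{Rough Measures and Wide Sets}
In this section we work at a single scale, given by a symmetric set $U\subseteq G$ definable without parameters.

\begin{definition}[\cite{RW22}]\label{d:measure}
A monotone subadditive function $\mu$ from the definable subsets of $G$ to $[0,\infty]$ is a \emph{$U$-rough measure} if $\mu(X\cup Y)=\mu(X)+\mu(Y)$ whenever $X\cap YU=\emptyset$.
\end{definition}
Since $U$ is symmetric, $X\cap YU=\emptyset$ is equivalent to $Y\cap XU=\emptyset$. Fix integers $m,r\geq1$ and a left-invariant $U$-rough measure $\mu$ with $\mu(A)=1$. Taking $X=A$ and $Y=\emptyset$ shows that $\mu(\emptyset)=0$.

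\begin{definition}\label{d:wide}
A definable set $X\subseteq G$ is \emph{wide} if there are a formula $\varphi(x,y)$ without parameters and finite tuples $c\equiv c'$ such that $X=\varphi(G,c)$ and $\mu(\varphi(G,c'))>0$. We put
\[\mathrm S(X)\coloneqq\{g\in A^{2m}\sth X\cap gXU\text{ is wide}\}.\]
\end{definition}
Sets of positive measure are wide, and wide sets are non-empty. Moreover, wideness is \emph{invariant}: if $\psi(G,d)$ is wide and $d''\equiv d$, then $\psi(G,d'')$ is wide. Indeed, write $\psi(G,d)=\varphi(G,c)$ as in the definition and choose $c''$ with $(d'',c'')\equiv(d,c)$. Then $\psi(G,d'')=\varphi(G,c'')$ and $c''\equiv c'$.

\begin{lmm}\label{l:types}
Suppose that $\mu(A^{2m})<\infty$ and that $X\subseteq A$ is wide. Then $Q_m(d)\subseteq\mathrm S(X)^2$ for some finite tuple $d$.
\end{lmm}
\begin{proof}
Write $X=\varphi(G,c)$ as in Definition \ref{d:wide}, so that $X'\coloneqq\varphi(G,c')\subseteq A$ has positive measure. Call $a,b\in A^m$ \emph{linked} if both $a^{-1}b$ and $b^{-1}a$ lie in $\mathrm S(X)$. We first bound the length of any tuple $e=(e_j\sth j<n)$ of pairwise unlinked elements of $A^m$.

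Choose $e'$ with $(c,e)\equiv(c',e')$ and set $Y_j\coloneqq e'_jX'\subseteq A^{2m}$. If $\mu(Y_j\cap Y_kU)>0$, then $X\cap e_j^{-1}e_kXU$ is wide, by left invariance. So, for $j\neq k$, at least one of $Y_j\cap Y_kU$ and $Y_k\cap Y_jU$ has measure zero. Remove from $Y_j$ each set $Y_j\cap Y_kU$ which has measure zero, and call the remainder $Z_j$. Then $\mu(Z_j)=\mu(X')$ by subadditivity, and $Z_j\cap Z_kU=\emptyset$ for all $j\neq k$, as this condition is symmetric in $j$ and $k$. Rough additivity gives the bound
\[n\,\mu(X')=\mu\Big(\bigcup_{j<n}Z_j\Big)\leq\mu(A^{2m}).\]

Now take $e$ of maximal length and put $d\coloneqq(c,e)$. Let $a\equiv_db$ in $A^m$. By maximality, $a$ is linked to some $e_j$; by invariance of wideness, $b$ is linked to the same $e_j$. Hence $a^{-1}b=(a^{-1}e_j)(e_j^{-1}b)\in\mathrm S(X)^2$.
\end{proof}

\begin{lmm}\label{l:sanders}
Suppose that $\mu(A^{2mr})<\infty$ and that $B\subseteq A$ is definable with $\mu(B)>0$. Then there is a wide $X\subseteq B$ with $\mathrm S(X)^r\subseteq B^2U^rB^{-1}U^rB^{-1}$.
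\end{lmm}
\begin{proof}
The function $\nu(Y)\coloneqq\mu(Y\cap A^{2mr})$ is a finite $U$-rough measure. Set
\[B_k\coloneqq U^kBU^k,\qquad f(X)\coloneqq\sum_{k<r}\nu(XB_k),\qquad\varepsilon\coloneqq\mu(B)/r.\]
As $B$ is wide, we can choose a wide $X\subseteq B$ with
\[f(X)<\inf\{f(Y)\sth Y\subseteq B\text{ wide}\}+\varepsilon.\]

Let $g\in\mathrm S(X)$ and $k<r$. Then $Y\coloneqq X\cap gXU$ is a wide subset of $X$, and $YB_kU\subseteq gXB_{k+1}$. So rough additivity applies to the subsets $XB_k\setminus gXB_{k+1}$ and $YB_k$ of $XB_k$. Since every summand of $f$ is monotone, we get
\begin{equation}\label{e:step}
\nu(XB_k\setminus gXB_{k+1})\leq\nu(XB_k)-\nu(YB_k)\leq f(X)-f(Y)<\varepsilon.
\end{equation}

Given $g_0,\ldots,g_{r-1}\in\mathrm S(X)$, put $h_0\coloneqq1$ and $h_{k+1}\coloneqq h_kg_k$. Any $y\in XB\setminus h_rXB_r$ lies in $h_kXB_k\setminus h_{k+1}XB_{k+1}$ for some $k<r$, and then $h_k^{-1}y\in A^{2mk+2}\subseteq A^{2mr}$. By subadditivity, left invariance and \eqref{e:step},
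\[\mu(XB\setminus h_rXB_r)\leq\sum_{k<r}\nu(XB_k\setminus g_kXB_{k+1})<\mu(B)\leq\mu(XB),\]
where the last inequality holds because $X\neq\emptyset$. Thus $XB$ meets $h_rXB_r$, and so $h_r\in XBB_r^{-1}X^{-1}\subseteq B^2U^rB^{-1}U^rB^{-1}$.
\end{proof}

\begin{proposition}\label{p:model}
Suppose that $\mu(A^{4mr})<\infty$. Let $M\preceq G$, and let $B\subseteq A$ be $M$-definable with $\mu(B)>0$. Then
\[Q_m(M)^r\subseteq B^2U^{2r}B^{-1}U^{2r}B^{-1}.\]
\end{proposition}
\begin{proof}
Let $D$ be the $M$-definable set on the right. Lemma \ref{l:sanders} for $2r$, followed by Lemma \ref{l:types}, gives a finite tuple $d$ with $Q_m(d)^r\subseteq D$. This means that, for all $a_1,b_1,\ldots,a_r,b_r\in A^m$,
\[\bigwedge_{k=1}^r\bigwedge_{\delta}\big(\delta(a_k,d)\leftrightarrow\delta(b_k,d)\big)\quad\text{implies}\quad a_1^{-1}b_1\cdots a_r^{-1}b_r\in D,\]
where $\delta$ ranges over all formulas without parameters. By saturation, finitely many $\delta$ suffice. The statement then becomes a first-order property of $d$ over $M$, so it also holds of some tuple $d_0$ in $M$. Hence $Q_m(M)^r\subseteq Q_m(d_0)^r\subseteq D$.
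\end{proof}

\section{The Normal Subgroup}
We now use all the scales $T_i$ together. Fix any countable $M\preceq G$, and let
\[H\coloneqq\big\langle a^{-1}b\sth a,b\in\langle A\rangle,\ a\equiv_Mb\big\rangle=\bigcup_{m,r\geq1}Q_m(M)^r.\]

\begin{definition}[\cite{RW22}]\label{d:amenable}
A sequence $(\mu_i)_{i\in\NN}$ witnesses that $A$ is \emph{$T$-rough definably amenable} if each $\mu_i$ is a left-invariant $T_i$-rough measure with $\mu_i(A)=1$.
\end{definition}
Given such a sequence, call a definable set $X$ \emph{negligible} if $\mu_i(X)=0$ for all but finitely many $i$ (compare \cite{HR22}). By subadditivity, these sets form an ideal, and $A$ is not in it. So some complete type over $M$ contains $A$ and no negligible set. Theorem \ref{t:main} is therefore a consequence of the following.

\begin{theorem}\label{t:explicit}
Under the hypotheses of Theorem \ref{t:main}, let $p$ be a complete type over $M$ containing $A$ and no negligible set, and let $P\subseteq A$ be its set of realisations. Then
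\[N\coloneqq HT_\omega=P^2P^{-2}T_\omega\subseteq A^4T_\omega\]
is an $M$-type-definable normal subgroup of $\langle AT_\omega\rangle$ of bounded index.
\end{theorem}
\begin{proof}
We start with the standard fact that $H$ is normal in $\langle A\rangle$. Given $a,b,g\in\langle A\rangle$ with $a\equiv_Mb$, choose $g'$ with $(a,g)\equiv_M(b,g')$. Then
\[g^{-1}(a^{-1}b)g=\big((ag)^{-1}bg'\big)\big((g')^{-1}g\big)\in H.\]
Consequently $N$ is a normal subgroup of $\langle A\rangle T_\omega$. As $P$ maps to a single element of the group $\langle A\rangle/H$, we also have $P^2P^{-2}\subseteq H$.

Conversely, let $h\in H$, say $h\in Q_m(M)^r$. Let $B\subseteq A$ be a set in $p$, and $j\in\NN$. All large enough $i$ satisfy $\mu_i(A^{4mr})<\infty$ and $T_i^{2r}\subseteq T_j$; since $B$ is not negligible, one of them also has $\mu_i(B)>0$. Proposition \ref{p:model}, with $\mu=\mu_i$ and $U=T_i$, yields
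\[h\in B^2T_jB^{-1}T_jB^{-1}.\]
The sets $B$ and the sets $T_j$ form countable downward directed families, so saturation gives $h\in P^2T_\omega P^{-1}T_\omega P^{-1}=P^2P^{-2}T_\omega$. Hence $N=P^2P^{-2}T_\omega$, which is $M$-type-definable, being a finite product of $M$-type-definable sets.

Finally, every coset of $N$ in $\langle A\rangle T_\omega$ meets $\langle A\rangle$, and elements of $A^m$ with the same type over $M$ lie in the same coset. The latter is an implication between partial types over $M$, so by saturation it persists in elementary extensions. The index of $N$ is thus always at most $2^{\aleph_0}$.
\end{proof}

\begin{remark}
The group $N=HT_\omega$ depends neither on $p$ nor on the measures. The proof evaluates the measures only on subsets of powers of $A$, so the case $T_i=\{1\}$ also gives the normal subgroup of \cite{MW15} for definably amenable approximate subgroups of a group. Unlike the argument of \cite{MW15}, it produces no explicit covering bounds.
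\end{remark}

\end{document}
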